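\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{The CKP and BKP equations characterize\\ the Cauchy two-matrix model and the Bures ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all continuous non-negative densities of finitely many positive eigenvalues whose time-dependent partition function solves the CKP equation. They are exactly the Cauchy two-matrix models in which both matrices carry the same polynomial-ensemble weight, and each of them gives a $\tau$-function of the whole CKP hierarchy. This extends a theorem of Li and Li and turns it into an equivalence. The same argument shows that the BKP equation characterizes the Bures ensembles with polynomial-ensemble weight. As applications, we decide which Cauchy multi-matrix models on doubled graphs always give CKP $\tau$-functions, and we obtain a bijection between the CKP models and the BKP models.
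\end{abstract}

\tableofcontents

\section{Introduction}
When the potential of a matrix model is deformed by a sequence of times, its partition function often becomes a $\tau$-function. Results of this kind usually run in one direction. A model is given, its partition function is written as a determinant or a Pfaffian, and a hierarchy is recognized. This leaves open how far the hierarchy determines the model.

The Cauchy two-matrix model of Bertola, Gekhtman and Szmigielski \cite{BGS} has the eigenvalue density
\begin{equation}\label{cauchy}
\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j=1}^N(x_i+y_j)}\prod_{i=1}^N\alpha(x_i)\beta(y_i),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{equation}
Li and Li \cite{LL} proved that for $\alpha=\beta$ its partition function is a $\tau$-function of the CKP hierarchy. The Bures ensemble plays the same role for the BKP hierarchy \cite{HL,OST}. Later, Li and Yu \cite{LY} constructed the associated lattice hierarchies, Krichever and Zabrodin \cite{KZ} located the CKP $\tau$-functions among those of KP, and deformations of the Vandermonde factors were studied in \cite{FL,CLTY}. The closest statement to a converse that we know is a remark of Chang, Li, Tsujimoto and Yu \cite[Section 3]{CLTY}. They observe, with a brief indication of proof, that \eqref{cauchy} with unequal weights does not satisfy the CKP hierarchy.

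Here we make no assumption on the form of the interaction. We start from an arbitrary continuous, non-negative, symmetric density $\rho$ of $n$ positive eigenvalues. Our main result, Proposition \ref{main}, says that \emph{its partition function solves the first CKP equation, for all values of the higher times, if and only if $n=2N$ and $\rho$ is the density of the merged spectrum of a model}
\begin{equation}\label{general}
\frac{\Delta(x)\Delta(y)}{\prod_{i,j=1}^N(x_i+y_j)}\det[f_i(x_j)]\det[f_i(y_j)].
\end{equation}
In that case the whole hierarchy holds. Thus one differential equation forces the parity of $n$, the splitting into two spectra, the Cauchy interaction and the equality of the two weights. The theorem of \cite{LL} is the ``if'' part for $f_i(x)=x^{i-1}\alpha(x)$.

The ``if'' part for general $f_i$ follows from the classical Gram determinant solutions \cite{H}. The new part is the converse. To prove it, we use the higher times to replace the integral by a finite sum of exponentials, and we expand the logarithm of this sum as in Hirota's perturbation method. The resonant terms in the expansion all have the same sign, so they must be absent, and this determines the solution. Total non-negativity appears as it does for the KP solitons of Kodama and Williams \cite{KW}, and sums of exponentials with prescribed support that solve the KP equation are studied in \cite{AFMS}. In our problem neither a determinant form nor the support is known in advance.

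The same proof characterizes the Bures ensembles by the BKP equation. It follows that the two equations have the same family of eigenvalue models. This link between Cauchy and Bures differs from the identity of Forrester and Kieburg \cite{FK}.

Section 2 fixes the models and the equations. Section 3 reduces the problem to polynomials and solves it there. Section 4 contains the main result and its applications to two-matrix and multi-matrix models. Section 5 treats the passage from Cauchy to Bures, and Section 6 discusses what remains open. The bilinear identities are verified in the Appendix.

\section{Eigenvalue models and the two hierarchies}
In this section we define the class of models, write the CKP and BKP equations in a common form, and record the solutions that will turn out to be the only ones.

\subsection{Eigenvalue models}
Let $\mu$ be a locally finite Borel measure on $\R_+=(0,\infty)$ with support $\Sigma\subset\R_+$.

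\begin{definition}\label{def}
Suppose that $\Sigma$ has no isolated points. An \emph{eigenvalue model} with $n\ge1$ eigenvalues is a continuous symmetric function $\rho:\Sigma^n\to[0,\infty)$ with $0<\int\rho\,d\mu^n<\infty$. Its partition function is
\begin{equation}\label{Z}
Z(t)=\frac1{n!}\int_{\Sigma^n}\rho(x)\prod_{i=1}^ne^{\xi(t,x_i)}d\mu(x_i),\qquad \xi(t,x)=\sum_{k\ \mathrm{odd}}t_kx^k.
\end{equation}
\end{definition}

Call a real sequence $t\neq0$ \emph{admissible} if it has finitely many non-zero terms and the last of them is negative. At such $t$ the integral converges after the insertion of any polynomial. Insertion of $p_k(x)=\sum_ix_i^k$ defines $\partial_k=\partial/\partial t_k$, so $Z$ has a formal Taylor series at $t$. When we say that $Z$ solves an equation or is a $\tau$-function, we mean that this holds at every admissible $t$.

For $N$-tuples $x,y$ and a vector function $f=(f_1,\dots,f_N)^T$, put
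\begin{gather*}
f[x]=\det[f_i(x_j)],\qquad S(x)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i},\\
C(x,y)=\det\Big[\frac1{x_i+y_j}\Big]=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}.
\end{gather*}
Finite sets are read as increasing tuples, so $S(T)>0$ and $C(T,T')>0$ for $N$-element sets $T,T'$. We call $T$ a \emph{basis} of $f$ if $f[T]\ne0$. Two bases are \emph{adjacent} if they differ in one element. By the exchange lemma, any two bases are joined by a chain of adjacent ones.

We call $f$ \emph{totally non-negative} if it has a basis and $f[T]\ge0$ for all $T$. Up to normalization, $\Delta(x)f[x]$ is then the density of a polynomial ensemble in the sense of \cite{KS}. Define
\begin{align}
\rho^C_f(x_1,\dots,x_{2N})&=\sum_{|J|=N}f[x_J]\,f[x_{J^c}]\,C(x_J,x_{J^c}),\label{rhoC}\\
\rho^B_f(x_1,\dots,x_N)&=f[x]\,S(x),\label{rhoB}
\end{align}
where $J$ runs over subsets of $\{1,\dots,2N\}$. The first is the density of the merged spectrum of \eqref{general}. The second is the Bures density when $f_i=x^{i-1}\alpha$.

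\subsection{The CKP and BKP equations}
A KP $\tau$-function $\hat\tau$ depends on all times $t_1,t_2,\dots$ and satisfies
\begin{equation}\label{KP}
\oint e^{\sum_k(t_k-t'_k)z^k}\,\hat\tau(t-[z^{-1}])\,\hat\tau(t'+[z^{-1}])\,dz=0,
\end{equation}
where $[z^{-1}]=(z^{-k}/k)_{k\ge1}$ and the contour is a large circle. A \emph{CKP $\tau$-function} is the restriction to $t_2=t_4=\dots=0$ of a KP $\tau$-function that is invariant under the simultaneous change of sign of the even times \cite{DJKM,JM}. This is the normalization of \cite{LL}; the $\tau$-function of \cite{KZ} is its square root.

Among the Hirota equations contained in \eqref{KP} are \cite{JM}
\begin{gather*}
(D_1^4-4D_1D_3+3D_2^2)\hat\tau\cdot\hat\tau=0,\\
(D_1^6-20D_1^3D_3-80D_3^2+144D_1D_5-45D_1^2D_2^2)\hat\tau\cdot\hat\tau=0.
\end{gather*}
Let $Z$ and $g$ be the restrictions of $\hat\tau$ and $\partial_2^2\hat\tau$. The restriction of $\partial_2\hat\tau$ vanishes, so we obtain the \emph{CKP equation} in the form used in \cite{LL}:
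\begin{equation}\label{CKP}
\begin{gathered}
(D_1^4-4D_1D_3)Z\cdot Z+6Zg=0,\\
(D_1^6-20D_1^3D_3-80D_3^2+144D_1D_5)Z\cdot Z-90D_1^2Z\cdot g=0.
\end{gathered}
\end{equation}

A \emph{BKP $\tau$-function} depends on the odd times and satisfies
\begin{equation}\label{BKPh}
\oint e^{\xi(t-t',z)}Z(t-2[z^{-1}])\,Z(t'+2[z^{-1}])\,\frac{dz}{2\pi iz}=Z(t)Z(t'),
\end{equation}
where only odd times are shifted. The first consequence of \eqref{BKPh} is the \emph{BKP equation} \cite{JM}
\begin{equation}\label{BKP}
(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)Z\cdot Z=0.
\end{equation}

We treat the two cases together by setting
\[
(\delta,\kappa)=(2,\tfrac{45}4)\ \text{ in case C},\qquad(\delta,\kappa)=(1,0)\ \text{ in case B},\qquad F=\tfrac2\delta\log Z.
\]
Subscripts on $F$ and $u$ denote derivatives in the times. With $u=2\log Z$ we have
\begin{gather*}
Z^{-2}D_1^6Z\cdot Z=\partial_1^6u+15u_{11}u_{1111}+15u_{11}^3,\\
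Z^{-2}D_1^3D_3Z\cdot Z=u_{1113}+3u_{11}u_{13},\qquad Z^{-2}D_1^2Z\cdot g=(\partial_1^2+u_{11})(g/Z).
\end{gather*}
The first equation of \eqref{CKP} gives $6g/Z=4u_{13}-u_{1111}-3u_{11}^2$. After substitution, \eqref{CKP} and \eqref{BKP} both become
\begin{multline}\label{E}
E(F):=(\partial_1^6-5\partial_1^3\partial_3-5\partial_3^2+9\partial_1\partial_5)F\\
+15F_{11}(F_{1111}-F_{13})+\kappa F_{111}^2+15F_{11}^3=0.
\end{multline}
The expression $\E(Z)=Z^6E(\frac2\delta\log Z)$ is a homogeneous polynomial of degree six in $Z$ and its derivatives.

\begin{prop}\label{suff}
Suppose that either (i) $\mu$ is any measure with compact support in $\R_+$ and $f$ is continuous, or (ii) $f$ is continuous and totally non-negative and the density below is an eigenvalue model. Then \eqref{Z} is a CKP $\tau$-function for $\rho=\rho_f^C$, and a BKP $\tau$-function for $\rho=\rho_f^B$.
\end{prop}

\begin{rem}
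These are Gram determinant and Pfaffian solutions of a known type \cite{H,LL,OST}. For completeness we give a direct proof in the Appendix. In (i) the measure may have finite support.
\end{rem}

\section{Positive polynomial solutions}
For a finite set $A\subset\R_+$ take variables $\lambda_a$, $a\in A$, and let the times act by
\[
\partial_k=\sum_{a\in A}a^k\lambda_a\frac{\partial}{\partial\lambda_a}.
\]
In other words, $\lambda_a$ stands for a multiple of $e^{\xi(t,a)}$. To a symmetric function $\rho$ on $A^n$ we attach the polynomial
\[
Y_A=\frac1{n!}\sum_{x\in A^n}\rho(x)\lambda_{x_1}\cdots\lambda_{x_n},
\]
which determines $\rho$ on $A^n$. With $\lambda_T=\prod_{a\in T}\lambda_a$, the densities \eqref{rhoC} and \eqref{rhoB} give
\begin{equation}\label{Yf}
Y_f^C=\sum_{T,T'}f[T]f[T']C(T,T')\lambda_T\lambda_{T'},\qquad Y_f^B=\sum_Tf[T]S(T)\lambda_T.
\end{equation}
We drop the superscripts when both cases are meant. Proposition \ref{suff}(i), applied to point masses $\lambda_a$ at the points of $A$, shows that $\E(Y_f)=0$ for every $f:A\to\R^N$.

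\subsection{From integrals to polynomials}
\begin{prop}\label{reduce}
If the partition function of an eigenvalue model satisfies $\E(Z)=0$, then $\E(Y_A)=0$ for every finite $A\subset\Sigma$.
\end{prop}

\begin{proof}
Put $L=6n$. Substituting \eqref{Z} into $\E$ and symmetrizing, we get
\[
\E(Z)=\int_{\Sigma^L}H(x)\prod_{i=1}^Le^{\xi(t,x_i)}d\mu(x_i),\qquad \E(Y_A)=\sum_{x\in A^L}H(x)\lambda_{x_1}\cdots\lambda_{x_L},
\]
with the same function $H$ in both formulas. It is the symmetrization of a polynomial times six copies of $\rho$, so it is continuous. It suffices to prove $H=0$.

The map $\pi=(p_1,p_3,\dots,p_{2L-1})$ determines a point of $\R_+^L$ up to permutation. Indeed, if $\pi(x)=\pi(y)$, put $q(z)=\prod_i(1-x_iz)(1+y_iz)$. Then $\log q(z)-\log q(-z)=O(z^{2L+1})$. Since $q$ has degree $2L$, it is even, and so $y$ is a permutation of $x$.

Consider the finite signed measure $\sigma=He^{-p_{2L-1}}\mu^L$. The Laplace transform of its image $\pi_*\sigma$ converges near the origin. It vanishes there, because its values are those of $\E(Z)$ at admissible times. Hence $\pi_*\sigma=0$.

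The set $O=\{H>0\}$ is symmetric and $\sigma$-compact, so $\pi(O)$ is a Borel set and $O=\pi^{-1}(\pi(O))$. Therefore $\sigma(O)=0$, which gives $\mu^L(O)=0$. As $O$ is open in the support of $\mu^L$, it is empty. The same argument applies to $\{H<0\}$.
\end{proof}

\subsection{Classification of the polynomial solutions}
Call a finite set $A\subset\R_+$ \emph{generic} if its elements are algebraically independent over $\mathbb Q$.

\begin{prop}\label{finite}
Let $A$ be generic. Let $Y$ be a homogeneous polynomial of positive degree with non-negative coefficients, divisible by none of the $\lambda_a$. If $\E(Y)=0$, then $\deg Y=\delta N$ for an integer $N$, and $Y=Y_f$ for a totally non-negative $f:A\to\R^N$.
\end{prop}

\begin{proof}
For $\nu\in\mathbb Z^A$ write $p_k(\nu)=\sum_a\nu_aa^k$, so that $\partial_k\lambda^\nu=p_k(\nu)\lambda^\nu$. Since $A$ is generic, $p_1$ is injective on $\mathbb Z^A$. Factor out the term of $Y$ with the smallest $p_1$:
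\[
Y=c\lambda^\gamma(1+U),\qquad F=\tfrac2\delta\log(1+U)=\sum_\nu F_\nu\lambda^\nu.
\]
Here $c>0$, and the coefficients $U_\nu$ of $U$ are non-negative. Every exponent of $U$ or $F$ satisfies $\sum_a\nu_a=0$ and $p_1(\nu)>0$, and only finitely many of them have $p_1(\nu)$ below a given bound. Only derivatives of order at least two enter \eqref{E}, so the formal series $F$ satisfies $E(F)=0$. The coefficient of $\lambda^\nu$ in this equation has the form
\begin{equation}\label{rec}
P(\nu)F_\nu+\sum_{\nu'+\nu''=\nu}(\cdots)F_{\nu'}F_{\nu''}+\sum_{\nu'+\nu''+\nu'''=\nu}(\cdots)F_{\nu'}F_{\nu''}F_{\nu'''}=0,
\end{equation}
where $P=p_1^6-5p_1^3p_3-5p_3^2+9p_1p_5$.

\medskip\noindent\emph{Step 1: the resonant exponents.}
Let $e_a$ be the unit vectors of $\mathbb Z^A$, and call $e_b-e_a$ with $a<b$ a \emph{root}. For $d_k=v^k-w^k$ there is the polynomial identity
\begin{equation}\label{disp}
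d_1^6-5d_1^3d_3-5d_3^2+9d_1d_5=0,
\end{equation}
so $P$ vanishes on roots. For any other exponent $\nu$, the positive entries have a sum $m\ge2$. Regard $P(\nu)$ as a polynomial in the elements of $A$, and specialize those with $\nu_a>0$ to $v$ and those with $\nu_a<0$ to $w$. By \eqref{disp} the result is
\[
m^2(m^2-1)\,d_1^3\,\big((m^2+1)d_1^3-5d_3\big),
\]
which is not the zero polynomial. As $A$ is generic, $P(\nu)\ne0$.

Call a root $e_b-e_a$ an \emph{arrow}, written $a\to b$, if $F_{e_b-e_a}\ne0$. Induction on $p_1(\nu)$ in \eqref{rec} gives two facts.
\begin{enumerate}
\item[(A)] A solution of the above form is determined by its coefficients at the roots.
\item[(B)] Every exponent of $F$, and hence of $U=e^{\delta F/2}-1$, is a sum of arrows.
\end{enumerate}
Since $Y$ is not a monomial, there is at least one arrow.

\medskip\noindent\emph{Step 2: there are no consecutive arrows.}
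The arrows form a directed graph without cycles. Hence a family of arrows, with repetitions allowed, has sum $e_{c}-e_a$ exactly when it is a directed path from $a$ to $c$.

Suppose that some path has at least two arrows, and choose its ends $a<c$ with $c-a$ minimal. By minimality, every path from $a$ to $c$ has at most two arrows. For the same reason, an arrow $\nu'$ in a path $a\to b\to c$ is not a sum of two or more arrows. By (B), the powers $U^j$ with $j\ge2$ do not contribute to $F_{\nu'}$. Thus $F_{\nu'}=\frac2\delta U_{\nu'}$, and so $F_{\nu'}>0$.

Now take $\nu=e_c-e_a$ in \eqref{rec}. The linear term vanishes because $\nu$ is a root. The cubic term vanishes because it would require a path with at least three arrows. What remains is
\begin{equation}\label{res}
\sum_{b:\ a\to b\to c}Q(a,b,c)\,F_{e_b-e_a}F_{e_c-e_b}=0.
\end{equation}
To compute $Q$, put $k_j=b^j-a^j$ and $l_j=c^j-b^j$. From \eqref{E},
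\[
Q=15k_1^2l_1^2\Big(k_1^2-\frac{k_3}{k_1}+l_1^2-\frac{l_3}{l_1}\Big)+2\kappa k_1^3l_1^3
=k_1^2l_1^2\big(2\kappa k_1l_1-45b(a+c)\big).
\]
Therefore
\[
Q=\begin{cases}-\frac{45}2(b-a)^2(c-b)^2(a+b)(b+c)&\text{in case C},\\[2pt]
-45\,(b-a)^2(c-b)^2\,b\,(a+c)&\text{in case B}.\end{cases}
\]
The sum \eqref{res} is non-empty and all its terms are negative. This is a contradiction.

\medskip\noindent\emph{Step 3: construction of $f$.}
Let $I$ be the set of tails of arrows and put $N=|I|$. By Step 2, no arrow ends in $I$. Consequently the positive entries of a sum of $j$ arrows add up to $j$, and such a sum is a root only for $j=1$.

Index the components of $f$ by $a\in I$. Let $f$ be the identity matrix on $I$. For $b\notin I$ put $f_a(b)=s_{ab}$ if $a\to b$, and $f_a(b)=0$ otherwise, with numbers $s_{ab}$ to be chosen. If $f[T]\ne0$, expansion of the determinant shows that $I\setminus T$ is matched to $T\setminus I$ by arrows. So \eqref{Yf} gives
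\[
Y_f=c'\lambda_I^\delta(1+U'),\qquad c'>0,
\]
where every exponent of $U'$ is a sum of arrows. For an arrow $a\to b$ and $T=(I\setminus\{a\})\cup\{b\}$, the coefficient $U'_{e_b-e_a}$ equals
\[
\pm2s_{ab}\frac{C(I,T)}{C(I,I)}\quad\text{in case C},\qquad\pm s_{ab}\frac{S(T)}{S(I)}\quad\text{in case B}.
\]
We can thus choose $s_{ab}\neq0$ so that $U'$ and $U$ agree on all arrows. Then $\frac2\delta\log(1+U')$ and $F$ are solutions with the same coefficients at the roots. By (A) they are equal. Hence $Y$ is a positive constant times a Laurent monomial times $Y_f$.

The monomial $\lambda_T^\delta$ occurs in $Y_f$ for every basis $T$. A point outside $I$ is omitted by the basis $I$, and a point $a\in I$ is omitted by the basis $(I\setminus\{a\})\cup\{b\}$, where $a\to b$. So no variable divides $Y_f$. Since no variable divides $Y$, the Laurent monomial is $1$. After rescaling one component of $f$ by a positive number, $Y=Y_f$.

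\medskip\noindent\emph{Step 4: total non-negativity.}
In case B, the coefficient $f[T]S(T)$ is non-negative, so $f[T]\ge0$. In case C, for adjacent bases $T,T'$ the coefficient of $\lambda_T\lambda_{T'}$ is $2f[T]f[T']C(T,T')$. So adjacent bases have the same sign. Since $f[I]>0$, all bases have positive sign.
\end{proof}

\section{Characterization of the Cauchy two-matrix model}
We now return from finite sets to $\Sigma$, and then apply the result to models with several matrices.

\subsection{The eigenvalue models of the CKP and BKP hierarchies}
\begin{prop}[Main result]\label{main}
For an eigenvalue model $\rho$ with $n$ eigenvalues, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z$ is a $\tau$-function of the CKP hierarchy.
\item[(b)] $Z$ solves the CKP equation \eqref{CKP}.
\item[(c)] $n=2N$ and $\rho=\rho_f^C$ for a continuous totally non-negative $f:\Sigma\to\R^N$.
\end{enumerate}
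The same equivalence holds for the BKP hierarchy and equation \eqref{BKP}, with $n=N$ and $\rho=\rho_f^B$ in (c). In both cases $\rho$ determines $f$ up to the action of $SL_N(\R)$.
\end{prop}

\begin{proof}
Proposition \ref{suff} gives (c)$\Rightarrow$(a), and Section 2.2 gives (a)$\Rightarrow$(b). Assume (b).

Since $\Sigma$ is locally compact and has no isolated points, each of its non-empty open subsets is uncountable. A generic set can therefore be enlarged, staying generic, by points taken from any prescribed non-empty open subsets of $\Sigma$. Choose a generic set $A_0\subset\Sigma$ containing two disjoint $n$-element sets at which $\rho>0$. For every generic $A$ with $A_0\subset A\subset\Sigma$, no variable divides $Y_A$. Propositions \ref{reduce} and \ref{finite} give $n=\delta N$ and
\begin{equation}\label{local}
\rho=\rho_g\ \text{ on }A^n,\qquad g=g_A:A\to\R^N\ \text{ totally non-negative}.
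\end{equation}
We have to glue the functions $g_A$ together.

Fix a basis $I=\{a_1<\dots<a_N\}$ of $g_{A_0}$. For $x\in\Sigma\setminus I$, let $I_i(x)$ be the tuple $I$ with $a_i$ replaced by $x$. For $T=I$ or $T=I_i(x)$ define
\[
r_I(T)=\frac{\rho(I,T)}{2^NC(I,T)}\quad\text{in case C},\qquad r_I(T)=\frac{\rho(T)}{S(T)}\quad\text{in case B}.
\]
If $\rho=\rho_g$ at these points, then
\begin{equation}\label{read}
r_I(T)=g[I]^{\delta-1}g[T].
\end{equation}
In case C this holds because only the $2^N$ splittings in \eqref{rhoC} that separate all repeated points contribute. In particular $r_I(I)>0$, and the formula
\[
h^I_i(x)=r_I(I_i(x))/r_I(I)
\]
defines a continuous function $h^I:\Sigma\setminus I\to\R^N$ that does not depend on $A$. By \eqref{read} and Cramer's rule, every $g$ in \eqref{local} satisfies
\begin{equation}\label{cramer}
g(x)=M_Ih^I(x),\qquad M_I=(g(a_1),\dots,g(a_N)),\qquad\det M_I=r_I(I)^{1/\delta},
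\end{equation}
for $x\in A\setminus I$. It follows that $\rho=r_I(I)\rho_{h^I}$ on $(A\setminus I)^n$, and that $h^I[T]\ge0$ for all $N$-element sets $T\subset A\setminus I$. The tuples that can be adjoined to $A_0$ are dense. By continuity, both statements hold with $\Sigma$ in place of $A$.

It remains to extend $h^I$ across $I$. Choose $I'=\{a_1'<\dots<a_N'\}$ close to $I$ and disjoint from it, with $A_0\cup I'$ generic. By continuity $r_{I'}(I')>0$, so \eqref{cramer} also holds for $I'$ when $A\supset A_0\cup I'$. The matrix $B=M_I^{-1}M_{I'}$ has columns $h^I(a'_j)$ and does not depend on $A$. Hence $h^I=Bh^{I'}$ on a dense subset of $\Sigma\setminus(I\cup I')$, and so on all of it. The right side is continuous at the points of $I$, which gives the required extension.

Let $f$ be this extension with its first component multiplied by $r_I(I)^{1/\delta}$. By continuity, $f$ is totally non-negative and $\rho=\rho_f$ on $\Sigma^n$. This proves (c). Finally, \eqref{cramer} applies to every continuous totally non-negative $g$ with $\rho_g=\rho$, which gives the uniqueness.
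\end{proof}

\begin{rem}
The assumption on isolated points cannot be dropped. One extra eigenvalue frozen at an isolated point $a$ multiplies $Z$ by $e^{\xi(t,a)}$. This preserves the CKP equation and makes $n$ odd.
\end{rem}

\subsection{Two matrices with arbitrary invariant weights}
Let $w_1$ and $w_2$ be continuous non-negative symmetric functions on $\Sigma^N$ and $\Sigma^M$, where $N,M\ge1$. Consider
\begin{equation}\label{two}
Z=\frac1{N!\,M!}\int\frac{\Delta(x)^2\Delta(y)^2w_1(x)w_2(y)}{\prod_{i,j}(x_i+y_j)}\prod_{i=1}^Ne^{\xi(t,x_i)}d\mu(x_i)\prod_{j=1}^Me^{\xi(t,y_j)}d\mu(y_j).
\end{equation}
We assume that $\Sigma$ has no isolated points and that $0<Z(0)<\infty$. For $M=N$ this is the eigenvalue form of two matrices with unitarily invariant weights, coupled by $\det(M_1+M_2)^{-N}$ \cite{BGS}.

\begin{prop}\label{twoprop}
The function \eqref{two} solves the CKP equation if and only if $M=N$ and
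\[
\Delta(x)w_1(x)=c\,f[x],\qquad\Delta(x)w_2(x)=c^{-1}f[x]
\]
for a constant $c>0$ and a continuous totally non-negative $f$.
\end{prop}

\begin{proof}
The function \eqref{two} has the form \eqref{Z} with $n=N+M$, where $\rho$ is the sum of the integrand at $t=0$ over all splittings of the variables. Under the stated conditions $\rho=\rho^C_f$, which proves sufficiency.

Conversely, Proposition \ref{main} gives $\rho=\rho_f^C$. For a basis $T$ we have $\rho(T,T)>0$. The Vandermonde factors allow only splittings that separate each repeated point, so $M=N=|T|$. Put $\omega_i=\Delta w_i$. Evaluating $\rho=\rho_f^C$ at $(T,T)$, and at $(T,T')$ for adjacent bases, we find
\[
\omega_1(T)\omega_2(T)=f[T]^2,\qquad\omega_1(T)\omega_2(T')+\omega_1(T')\omega_2(T)=2f[T]f[T'].
\]
The positive ratios $c_T=\omega_1(T)/f[T]$ thus satisfy $c_T/c_{T'}+c_{T'}/c_T=2$, which means $c_T=c_{T'}$. So they have a common value $c$ on all bases.

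On the other $N$-element sets $f[T]=0$. Hence $\omega_1(T)\ge cf[T]$ and $\omega_2(T)\ge c^{-1}f[T]$ for all $T$, and each term of $\rho$ is at least the corresponding term of $\rho_f^C$. The sums are equal, so the terms are equal. Thus $\omega_1(T)\omega_2(T')=f[T]f[T']$ for all $T,T'$. Taking one of the two sets to be a basis completes the proof.
\end{proof}

\begin{rem}
For \eqref{cauchy} with continuous weights, the condition says that $\prod_i\alpha(x_i)$ and $\prod_i\beta(x_i)$ are proportional. Setting all $x_i$ equal shows that it holds exactly when $\alpha$ and $\beta$ are proportional. This is the precise form of the remark in \cite{CLTY}.
\end{rem}

\subsection{Multi-matrix models}
Let $\Gamma$ be a finite connected simple graph with a root $o$. Give each vertex $v$ a size $n_v\ge0$, with $n_o=N\ge1$, and a measure $\mu_v=\alpha_v(x)dx$. Here $\alpha_v\ge0$ is continuous, not identically zero, and compactly supported in $\R_+$. Integrate the weight
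\begin{equation}\label{graph}
\prod_v\Delta(x^v)^2\prod_{\text{edges }uv}\ \prod_{i,j}\frac1{x_i^u+x_j^v}
\end{equation}
over the eigenvalues at all vertices other than $o$. The result has the form $\Delta(x)^2w(x)$, where $x=x^o$ and $w$ is continuous and positive.

The \emph{doubled model} consists of two copies of this system, with the roots joined by an edge and the times acting at the two roots. Its partition function is a constant multiple of \eqref{two} with $w_1=w_2=w$ and $\mu=\mu_o$.

\begin{prop}\label{graphprop}
The doubled model gives a CKP $\tau$-function for all sizes and weights if and only if $\Gamma$ is a path with $o$ at one end. For every other rooted graph, the CKP equation fails for some choice of weights and of sizes $n_v\le2$.
\end{prop}

\begin{proof}
By Propositions \ref{main} and \ref{twoprop}, we must decide whether $\omega=\Delta w$ is a determinant $f[x]$. Along an unbranched path, integrating out a vertex $v$ of size $m$ transforms its function $\omega$ into the function
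\begin{equation}\label{transfer}
\omega'(x)=\int\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}\,\omega(y)\,d\mu_v^m(y)
\end{equation}
at the next vertex, whose size we call $l$. Put $Kg(x)=\int g(y)(x+y)^{-1}d\mu_v(y)$.

Suppose that $\Gamma$ is a path ending at $o$. At the far end $\omega=\Delta$ is a determinant, so it is enough to show that \eqref{transfer} preserves determinants. Up to sign, its kernel is the determinant of the Cauchy matrix bordered by the columns $x_i^k$, $0\le k<l-m$, or by the rows $y_j^k$, $0\le k<m-l$ \cite{BF}. Let $\omega=g[y]$ and apply Andr\'eief's formula. For $l\ge m$ we get a constant times the determinant of the functions $Kg_1,\dots,Kg_m,1,\dots,x^{l-m-1}$. For $l<m$ we get an $m\times m$ determinant with $l$ rows $Kg_j(x_i)$ and $m-l$ constant rows. The constant rows are independent because $\omega'\ne0$, and column operations reduce the determinant to size $l$.

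Suppose now that $\Gamma$ is not such a path. Walk from $o$ as long as there is exactly one way to continue. We reach a vertex, possibly $o$ itself, with two further neighbours $u,u'$. Give size $2$ and a fixed weight to the vertices of the walk, size $1$ to $u$ and $u'$, and size $0$ to the rest.

For the moment let $\mu_u$ consist of unit masses at $a_1,a_2$ and $\mu_{u'}$ of unit masses at $b_1,b_2$, the four points being distinct. Write $\phi_a(x)=1/(x+a)$ and $(\phi\wedge\psi)(x,y)=\phi(x)\psi(y)-\psi(x)\phi(y)$. Since
\[
(\phi_a\wedge\phi_b)(x,y)=\frac{(b-a)(y-x)}{(x+a)(y+a)(x+b)(y+b)},
\]
the function at the last vertex of the walk is
\[
\omega=\sum_{i,j=1}^2\frac{\phi_{a_i}\wedge\phi_{b_j}}{(b_j-a_i)(b_j+a_i)^\varepsilon},
\]
where $\varepsilon=1$ if $u$ and $u'$ are adjacent, and $\varepsilon=0$ otherwise. The coefficients form a non-singular Cauchy matrix, so $\omega$ is a skew form of rank four.

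Each step \eqref{transfer} replaces $\phi\wedge\psi$ by $2K\phi\wedge K\psi$. By Stieltjes inversion, $K$ is an injective map of the space of analytic functions on $\R_+$ into itself. So the form at the root still has rank four, and by analyticity this remains true on the support of $\mu_o$. Hence $\operatorname{Pf}[\omega(x_i,x_j)]\ne0$ at some four points of that support. The inequality persists when the point masses are replaced by narrow continuous weights. For a determinant $f_1\wedge f_2$ this Pfaffian vanishes, so $\omega$ is not a determinant.
\end{proof}

\begin{rem}
The positive cases are the Cauchy chains of \cite{BGS} with $2r$ matrices, arbitrary sizes $n_r,\dots,n_1,n_1,\dots,n_r$ and mirror-symmetric weights. The case $r=1$ is that of \cite{LL}. The multi-component KP property of such chains goes back to \cite{KMMMP}, and transformations that preserve polynomial ensembles, as \eqref{transfer} does, are the subject of \cite{K}.
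\end{rem}

\section{From Cauchy to Bures}
Proposition \ref{main} describes the models of both hierarchies by the same data, as Table \ref{tab} shows. We can therefore pass from one family to the other without reference to $f$.

\begin{table}[htbp]\small
\caption{All eigenvalue models of the two hierarchies ($f$ totally non-negative)}\label{tab}
\centering
\begin{tabular}{ccc}\hline\hline
Hierarchy & Number of eigenvalues & Density\\\hline
CKP & $2N$ & $f[x]\,f[y]\,C(x,y)$, symmetrized\\
BKP & $N$ & $f[x]\,S(x)$\\\hline\hline
\end{tabular}
\end{table}

\begin{prop}
Let $\Sigma$ be compact and without isolated points. The formula
\begin{equation}\label{bij}
\rho^B(x_1,\dots,x_N)=\sqrt{x_1\cdots x_N\;\rho^C(x_1,x_1,\dots,x_N,x_N)}
\end{equation}
defines a bijection from the eigenvalue models with $2N$ eigenvalues that solve the CKP equation onto the eigenvalue models with $N$ eigenvalues that solve the BKP equation.
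\end{prop}

\begin{proof}
On a compact set all the integrals converge. By Proposition \ref{main}, both families are parametrized by continuous totally non-negative $f$ modulo $SL_N(\R)$. Since $C(x,x)=S(x)^2/\prod_i2x_i$, we have
\[
\rho_f^C(x,x)=2^Nf[x]^2C(x,x)=\frac{\rho_f^B(x)^2}{x_1\cdots x_N}.
\]
As $\rho_f^B\ge0$, formula \eqref{bij} sends $\rho_f^C$ to $\rho_f^B$.
\end{proof}

\begin{rem}
Forrester and Kieburg \cite{FK} identify the square of the Bures partition function, up to a constant, with the Cauchy partition function for the weights $\alpha$ and $x\alpha$. By Proposition \ref{twoprop}, that function does not solve the CKP equation. The correspondence \eqref{bij} is a different one: it acts on densities and matches the two hierarchies.
\end{rem}

\begin{rem}
Multiply \eqref{graph} by $\prod_{i<j}(x^o_i+x^o_j)^{-1}$ instead of doubling it. The density at the root is then $\Delta(x)w(x)S(x)$, which solves the BKP equation exactly when $\Delta w$ is a determinant. So Proposition \ref{graphprop} holds for these Bures models as well, with BKP in place of CKP.
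\end{rem}

\section{Conclusion and Discussion}
We have classified the eigenvalue models, in the sense of Definition \ref{def}, of the CKP and BKP hierarchies. In each case the first equation of the hierarchy already fixes the interaction, and the only freedom left is a polynomial-ensemble weight. For two matrices this gives an exact criterion on the sizes and weights. Among doubled graphs it singles out the chains.

Several questions remain. Non-negativity of $\rho$ excludes cancellations in \eqref{res}, and we do not know whether signed densities give further solutions of the first equation. Continuity allows us to evaluate $\rho$ at repeated points, so merely integrable densities need another argument. Models with a random number of eigenvalues have additional resonances and are not covered. It would also be interesting to characterize the orthogonal and symplectic ensembles by the DKP hierarchy in the same way.

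\appendix
\section{Proof of Proposition \ref{suff}}
Assume first that $\mu$ has compact support.

\medskip\noindent\emph{Case C.} Let $\xi(t,z)=\sum_{k\ge1}t_kz^k$ now contain all times, and put
\[
G(t)=\iint\frac{f(x)f(y)^T}{x+y}\,e^{\xi(t,x)-\xi(t,-y)}d\mu(x)d\mu(y).
\]
Two applications of Andr\'eief's formula give
\begin{equation}\label{gram}
\det G=\frac1{N!^2}\int f[x]f[y]C(x,y)\prod_{i=1}^Ne^{\xi(t,x_i)-\xi(t,-y_i)}d\mu(x_i)d\mu(y_i).
\end{equation}
This equals $Z$ when the even times vanish. Changing the sign of the even times transposes $G$, so it remains to check \eqref{KP}.

Put $G'=G(t')$ and define the vectors
\begin{align*}
\phi&=\int f(x)e^{\xi(t,x)}d\mu(x),&h(z)&=\int\frac{f(y)e^{-\xi(t,-y)}}{z+y}d\mu(y),\\
\psi&=\int f(y)e^{-\xi(t',-y)}d\mu(y),&k(z)&=\int\frac{f(x)e^{\xi(t',x)}}{z-x}d\mu(x).
\end{align*}
The two shifts multiply the integrand of $G$ by $1-\frac{x+y}{z+y}$ and $1+\frac{x+y}{z-x}$. Hence
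\[
G(t-[z^{-1}])=G-\phi h^T,\qquad G(t'+[z^{-1}])=G'+k\psi^T.
\]
If $\det G$ vanishes identically there is nothing to prove. Otherwise, by continuity, we may take $G$ and $G'$ invertible. The product of the two shifted determinants is then
\[
\det G\det G'\,(1+\psi^TG'^{-1}k)(1-h^TG^{-1}\phi).
\]
The operation $\frac1{2\pi i}\oint e^{\xi(t-t',z)}(\cdot)\,dz$ sends $1$, $h$, $k$ and $kh^T$ to $0$, $\psi$, $\phi$ and $G-G'$. For the last of these, use
\[
\frac1{(z-x)(z+y)}=\frac1{x+y}\Big(\frac1{z-x}-\frac1{z+y}\Big).
\]
So the left side of \eqref{KP} is a multiple of
\[
\psi^T\big(G'^{-1}-G^{-1}-G'^{-1}(G-G')G^{-1}\big)\phi=0.
\]

\medskip\noindent\emph{Case B.} Write the two factors in \eqref{BKPh} as integrals over $x$ and $y$. The integrand vanishes unless the $x_i$ are distinct and the $y_j$ are distinct. Its dependence on $z$ is
\[
\frac{e^{\xi(t-t',z)}}z\prod_{i=1}^N\frac{z-x_i}{z+x_i}\prod_{j=1}^N\frac{z+y_j}{z-y_j}.
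\]
The residue at $z=0$ contributes $Z(t)Z(t')$. The residue at $z=y_N$ contributes a multiple of the integral of
\[
f[x]f[y]\,S(x_1,\dots,x_N,y_N)\,S(y_1,\dots,y_{N-1})\;e^{\sum_i\xi(t,x_i)+\xi(t,y_N)+\sum_{j<N}\xi(t',y_j)}.
\]
The factor after $f[x]f[y]$ is antisymmetric in $x_1,\dots,x_N,y_N$. The antisymmetrization of $f[x]f[y]$ in these variables is an alternating form in $N+1$ vectors of $\R^N$, so it is zero. Hence this contribution vanishes. The poles at the other $y_j$ and at $-x_i$ are treated in the same way, and \eqref{BKPh} follows.

\medskip
Finally assume (ii), and restrict $\mu$ to an increasing sequence of compact intervals exhausting $\R_+$. The functions $f[x]f[y]C(x,y)$ and $f[x]S(x)$ are non-negative and integrable. By dominated convergence, all Taylor coefficients at an admissible point converge, including those of \eqref{gram} in the even times. Each coefficient of \eqref{KP} or \eqref{BKPh} involves finitely many Taylor coefficients, so both identities pass to the limit.\qed

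\end{document}
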